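\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm e}
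\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of Homogenization for Nonlocal Partial Differential Equations Related to Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.3in}

\begin{abstract}
  We give a short, self-contained proof of the periodic homogenization theorem of Huang, Duan and Song. The theorem concerns nonlocal parabolic equations with a singular drift and a singular potential, whose jumps are a nonlinear function of an isotropic $\alpha$-stable noise ($1<\alpha<2$). Our method is analytic. One resolvent estimate solves both the equation and its cell problem, and two correctors turn each plane wave into an approximate eigenfunction. The argument uses no Schauder theory, no heat kernel bounds for variable coefficients and no limit theorem for processes. It gives uniform convergence, and the drifts and potentials need only be continuous. \bigskip\\
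  \textbf{AMS 2020 Mathematics Subject Classification:} 35B27, 35R09, 47D06, 60G51. \\
  \textbf{Keywords and Phrases:} Homogenization, nonlocal parabolic PDEs, maximum principle, parametrix, correctors, positive semigroups.
\end{abstract}

\section{Introduction}

Transport in a composite or porous material is often modelled by an equation whose coefficients vary periodically on a very fine scale. \emph{Homogenization} replaces it by an effective equation with constant coefficients (see, e.g., \cite{BLP78}). When the transport takes place by jumps, the equation is nonlocal.

This paper gives a short \emph{analytic} proof of the theorem of Huang, Duan and Song \cite{HDS22} on the limit, as $\e\to0$, of the partial differential equation (PDE)
\begin{equation}\label{ue}
  \begin{cases}
    \partial_t u^\e=\cL_\e u^\e+\left(\e^{1-\alpha}e\left(\frac x\e\right)+g\left(\frac x\e\right)\right)u^\e, & t>0,\ x\in\R^d,\\
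    u^\e(0,x)=u_0(x), & x\in\R^d.
  \end{cases}
\end{equation}
Here $1<\alpha<2$ and, with $\nu(dy):=|y|^{-d-\alpha}dy$,
\begin{equation}\label{Le}
  \begin{split}
    \cL_\e f(x):=&\int\left[f\left(x+\sigma\left(\tfrac x\e,y\right)\right)-f(x)-\sigma\left(\tfrac x\e,y\right)\cdot\nabla f(x)\ind_{\{|y|<1\}}\right]\nu(dy)\\
    &+\left[\e^{1-\alpha}b\left(\tfrac x\e\right)+c\left(\tfrac x\e\right)\right]\cdot\nabla f(x).
  \end{split}
\end{equation}

We prove the theorem in the following form. Assumptions \ref{coef}--\ref{center} are stated in Section \ref{Pre}, and they are implied by the assumptions of \cite{HDS22}.

\begin{theorem}\label{main}
  Let Assumptions \ref{coef}--\ref{center} hold. For every $\e>0$, problem \eqref{ue} has exactly one mild solution $u^\e$. Define $\bar C$, $\bar E$ and $\bar\nu$ by \eqref{coefs} and \eqref{nubar}, let $\bar L$ be the symmetric pure jump L\'evy process with L\'evy measure $\bar\nu$, and put
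  \begin{equation}\label{u}
    u(t,x):=\E[u_0(x+\bar Ct+\bar L_t)]\,\ee^{\bar Et}.
  \end{equation}
  Then for every $t_0>0$,
  \begin{equation}\label{conv}
    \sup_{0\le t\le t_0}\ \sup_{x\in\R^d}|u^\e(t,x)-u(t,x)|\to0,\quad\e\to0.
  \end{equation}
  The function $u$ is continuous, equals $u_0$ at $t=0$, and for $t>0$ is a smooth solution of
  \begin{equation}\label{limit}
    \partial_tu=\int\left[u(t,x+y)-u(t,x)-y\cdot\nabla u(t,x)\ind_{\{|y|<1\}}\right]\bar\nu(dy)+\bar C\cdot\nabla u+\bar Eu.
  \end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{HDS22}, where the convergence is pointwise and $b,c,e$ are H\"older continuous. Two points in that statement need comment. First, $\bar L$ is called $\alpha$-stable there. This is correct when $\sigma$ is linear in $y$, but not in general (Example \ref{notstable}); the formulas for $\bar\nu$ and $u$ are unaffected. Second, $u^\e$ need not be periodic when $\e$ is irrational, so we define mild solutions on $\R^d$ instead of on a torus. Appendix \ref{app} checks that our $u^\e$, $\bar C$, $\bar E$ and $\bar\nu$ are those of \cite{HDS22}.

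For \emph{local} second order operators, the basic methods all appear in \cite{BLP78}: two-scale expansions, martingale limit theorems and Bloch waves. Singular potentials were treated probabilistically in \cite{Par99}. The use of corrected test functions to prove convergence goes back at least to \cite{Kur73} for semigroups, and to \cite{Eva89} for viscosity solutions.

\emph{Analytic} work on nonlocal operators includes the viscosity approach of \cite{Ari09,Sch10} and the results on L\'evy-type operators in \cite{KPZ19}. For symmetric operators without drift or potential, rates of convergence were obtained in \cite{CCKW24} and, by a Floquet--Bloch spectral method, in \cite{PSSZ24}.

The \emph{probabilistic} study of stable noise with a singular drift goes back to \cite{HIT77,Fra07}. To our knowledge, the only proof covering \eqref{ue} with its singular potential is that of \cite{HDS22}. It starts from the Schauder estimates of \cite{Bas09,Pri12} and the heat kernel bounds of \cite{CZ18}. It then establishes strong well-posedness of the associated stochastic differential equations (SDEs), ergodicity uniformly in $\e$, and convergence of the invariant measures. The Fredholm alternative gives the correctors, a limit theorem for semimartingales gives convergence of the processes, and a uniform integrability argument handles the Feynman--Kac weight.

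Two later papers are close to \cite{HDS22}, though their limit theorems involve no potential. In \cite{HDS24}, more general kernels are treated by similar tools. Chen, Chen, Kumagai and Wang \cite{CCKW21} obtain scaling limits of periodic L\'evy-type processes by a generator method. Their correctors, like ours, are only required to lie in the domain of the closed generator and to have a bounded gradient. Exponential ergodicity and the existence of such correctors are hypotheses of their limit theorems, and are verified separately.

Our proof consists of four steps, each adapting a known idea.

(1). The nonlinear part of $\sigma$ contributes an operator that is bounded from $\cC^1$ to $\cC^0$, with norm $o(\e^{\alpha-1})$. It can therefore be handled together with the drift. Splitting a jump kernel into a stable part and a lower order part is familiar; see, e.g., \cite{Kul18}.

(2). The zeroth-order term of Levi's parametrix and the maximum principle show that all our operators generate positive semigroups, with domains inside $\cC^1$. We learned this combination from Knopova and Kulik \cite{KK18}. As in Bass and Perkins \cite{BP09}, we use the frozen kernel at the level of resolvents, so no fundamental solution has to be built.

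(3). After a uniform part is removed from the jump kernel, the cell problem \emph{is} a resolvent equation. This gives the invariant measure and the correctors at once. It is Doeblin's minorization, in the form used in \cite{Num84}, applied directly to the generator.

(4). Two correctors turn $\ee^{i\xi\cdot x}$ into an approximate eigenfunction, in the manner of \cite{BLP78,Kur73}. For $\xi=0$ this function is positive, so it serves as a supersolution (cf. \cite{PW67}) and controls the singular potential. Duhamel's formula then gives \eqref{conv}.

The only results we quote are the textbook facts (F1)--(F4) at the end of Section \ref{Pre}. We do not reprove the strong well-posedness of the SDEs or their convergence in path space, which are also obtained in \cite{HDS22}; the theorem does not need them.

We write $\cU$ for the Banach space of bounded, uniformly continuous complex functions on $\R^d$, with the supremum norm $\|\cdot\|_0$. The space $\cU^1$ consists of those $f\in\cU$ whose first derivatives lie in $\cU$, with norm $\|f\|_1=\|f\|_0+\|\nabla f\|_0$. The space $\cC_b^\infty$ of smooth functions that are bounded together with all their derivatives is dense in $\cU$. ``Periodic'' means $\Z^d$-periodic, and $\cC(\T^d)$, $\T^d=\R^d/\Z^d$, is identified with the periodic functions in $\cU$. For a function $f$ and a measure $\mu$ we put
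\[
  f_\e(x):=f(x/\e),\qquad \delta_hf(x):=\tfrac12[f(x+h)+f(x-h)]-f(x),\qquad \mu(f):=\textstyle\int f\,d\mu .
\]
Constants $C$ may change from line to line and do not depend on $\e$.

Section \ref{Pre} contains the assumptions and step (1). Steps (2) and (3) are carried out in Sections \ref{Res} and \ref{Well}. Section \ref{Hom} contains step (4) and ends with the proof of Theorem \ref{main}.

\section{Preliminaries and assumptions}\label{Pre}

The following assumptions are in force throughout.

\begin{assumption}\label{coef}
  The functions $b,c:\R^d\to\R^d$ and $e,g,u_0:\R^d\to\R$ are continuous and periodic. The function $\sigma:\R^d\times\R^d\to\R^d$ is continuous, and periodic in its first variable.
\end{assumption}

\begin{assumption}\label{sigma}
  There are $\Lambda\ge1$, $\lambda\in(\alpha-1,1]$ and invertible matrices $a(x)$ such that the following hold for all $x,x',y\in\R^d$.

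  (1). \emph{Regularity}. $|\sigma(x,y)-\sigma(x',y)|\le\Lambda|x-x'||y|$ and $|\sigma(x,y)-a(x)y|\le\Lambda|y|^{1+\lambda}$.

  (2). \emph{Oddness}. $\sigma(x,-y)=-\sigma(x,y)$.

  (3). \emph{Non-degeneracy}. $|a(x)^{-1}|\le\Lambda$.

  (4). \emph{Growth}. $|\sigma(x,y)|\le\Lambda|y|$.
\end{assumption}

Since $a(x)y=\lim_{r\to0}\sigma(x,ry)/r$, the matrix $a$ is periodic and Lipschitz, with $|a|\le\Lambda$. For $f\in\cC_b^\infty$ set
\[
  \cA f(x):=\int\delta_{a(x)y}f(x)\,\nu(dy)=\int\delta_hf(x)\,k(x,h)\,\nu(dh),\qquad \cL:=\cA+b\cdot\nabla,
\]
where $k(x,h):=|\det a(x)|^{-1}(|h|/|a(x)^{-1}h|)^{d+\alpha}$. This is a smooth positive function of the pair $(a(x),h/|h|)$, which ranges over a compact set. Hence
\begin{equation}\label{k}
  C^{-1}\le k(x,h)\le C,\qquad |k(x,h)-k(z,h)|\le C|x-z|.
\end{equation}

\begin{assumption}\label{center}
  The \emph{centering condition} $\mu(b)=0$, $\mu(e)=0$ holds, where $\mu$ is the invariant probability measure of $\cL$ on $\T^d$.
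\end{assumption}

The measure $\mu$ is constructed in Proposition \ref{cell}, which does not use Assumption \ref{center}.

\begin{remark}
  (1). Under the hypotheses of \cite{HDS22}, Assumption \ref{sigma} holds with $a(x)=\nabla_y\sigma(x,0)$. The second regularity bound is Taylor's formula, because $\nabla_y\sigma(x,\cdot)$ is assumed there to be $\lambda$-H\"older uniformly in $x$. The other conditions are assumed there explicitly. Assumptions 4 and 5 of \cite{HDS22} will not be needed.

  (2). By oddness, the integral in \eqref{Le} equals $\int\delta_{\sigma(x/\e,y)}f(x)\,\nu(dy)$.

  (3). An integral of a family of functions in $\cU$ whose norms have an integrable bound lies in $\cU$, by dominated convergence applied to the moduli of continuity. Thus $\cA$, $\cL$ and $\cL_\e$ map $\cC_b^\infty$ into $\cU$. We use this observation without further mention.
\end{remark}

The substitution $y\mapsto\e y$ gives, for $f\in\cC_b^\infty$,
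\begin{equation}\label{scale}
  \cL_\e f_\e=\e^{-\alpha}(\tilde\cL_\e f)_\e,\qquad
  \tilde\cL_\e f(x):=\int\delta_{\sigma(x,\e y)/\e}f(x)\,\nu(dy)+(b+\e^{\alpha-1}c)\cdot\nabla f(x).
\end{equation}
We now compare $\tilde\cL_\e$ with $\cL$. Put $\theta:=1-\frac{\alpha}{1+\lambda}$, so that $0<\theta\le1-\frac\alpha2<2-\alpha$.

\begin{lemma}\label{rem}
  For every $\e>0$ we have $\tilde\cL_\e=\cL+\e^{\alpha-1}c\cdot\nabla+\cR_\e$, where $\cR_\e:\cU^1\to\cU$ satisfies
  \[
    \|\cR_\e f\|_0\le C\e^{\alpha-1+\theta}\|f\|_1 .
  \]
\end{lemma}

\begin{proof}
  By oddness, the identity holds with
  \[
    \cR_\e f(x):=\int\left[f\left(x+\e^{-1}\sigma(x,\e y)\right)-f(x+a(x)y)\right]\nu(dy).
  \]
  The two arguments of $f$ differ by at most $\Lambda\e^\lambda|y|^{1+\lambda}$. So the integrand is bounded by $2\Lambda\|f\|_1(1\wedge\e^\lambda|y|^{1+\lambda})$. By scaling,
  \begin{equation}\label{int}
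    \int\left(1\wedge s|y|^{1+\lambda}\right)\nu(dy)=Cs^{\alpha/(1+\lambda)},\quad s>0,
  \end{equation}
  and $C<\infty$ because $1+\lambda>\alpha$. Take $s=\e^\lambda$ and note that $\frac{\alpha\lambda}{1+\lambda}=\alpha-1+\theta$.
\end{proof}

We shall use the following standard facts. An operator on $\cU$ is \emph{positive} if it maps nonnegative functions to nonnegative functions.

(F1). (Lumer--Phillips, \cite[Theorem II.3.15]{EN00}.) Let $\cG$ be densely defined on a Banach space, with $\|(\kappa-\cG)f\|\ge\kappa\|f\|$ for all $\kappa>0$ and all $f$ in its domain. If $\kappa-\cG$ has dense range for one $\kappa>0$, then $\cG$ is closable and its closure generates a contraction $C_0$-semigroup.

(F2). A $C_0$-semigroup on $\cU$ is positive if the resolvent $(\kappa-\cG)^{-1}$ of its generator is positive for all large $\kappa$. Adding a bounded positive operator to such a generator again gives the generator of a positive $C_0$-semigroup. These follow from the Post--Widder formula and the Dyson--Phillips series \cite[Corollary III.5.5, Theorem III.1.10]{EN00}.

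(F3). (\cite[Proposition II.6.4]{EN00}.) If $\cG$ generates a $C_0$-semigroup $\{T_t\}$, then $v(t)=T_tf$ is the only continuous function such that $\int_0^tv(s)\,ds\in D(\cG)$ and $v(t)=f+\cG\int_0^tv(s)\,ds$ for all $t\ge0$.

(F4). (\cite[Sections 25 and 30]{Sat99}.) Let $Z$ be the isotropic $\alpha$-stable process with L\'evy measure $\nu$. Then $Z_1$ has the law of $\sqrt\tau\,N$, where $N$ is a standard Gaussian vector and $\tau$ is an independent positive $\frac\alpha2$-stable variable. Moreover, $\E\tau^s<\infty$ for all $s\in(-\infty,\frac\alpha2)$.

\section{Nonlocal resolvent equation}\label{Res}

In this section we solve $\kappa v-\cG v=f$ for first order perturbations $\cG$ of $\cA$. This is the only regularity theory that we need.

\subsection{Maximum principle and frozen kernels}

We call an operator $\cG:\cC_b^\infty\to\cU$ \emph{admissible} if
\[
  \cG f(x)=\int\delta_hf(x)\,n(x,dh)+\beta(x)\cdot\nabla f(x),
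\]
where $\beta:\R^d\to\R^d$ is bounded and the $n(x,\cdot)$ are nonnegative measures such that $\sup_x\int(r\wedge|h|^2)\,n(x,dh)\to0$ as $r\downarrow0$. The operators $\cA$, $\cL$ and $\tilde\cL_\e$ are admissible, because each of their kernels is the image of $\nu$ under a map bounded by $\Lambda|y|$.

\begin{lemma}\label{MP}
  Let $\cG$ be admissible and $\kappa>0$. Then $\kappa\sup f\le\sup(\kappa-\cG)f$ for all real $f\in\cC_b^\infty$, and $\kappa\|f\|_0\le\|(\kappa-\cG)f\|_0$ for all $f\in\cC_b^\infty$.
\end{lemma}

\begin{proof}
  Let $f$ be real. Given $r>0$, choose $x$ with $f(x)\ge\sup f-r$. Taylor's formula gives $\delta_hf(x)\le r\wedge C|h|^2$ and $h\cdot\nabla f(x)\le r+C|h|^2$ for all $h$. The second bound implies $|\nabla f(x)|\le C\sqrt r$. Hence $\cG f(x)\le o(1)$ as $r\to0$, which proves the first claim. For the second, apply the first to $\re(\zeta f)$ for all $|\zeta|=1$.
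\end{proof}

For $z\in\R^d$, let $\cA^zf(x):=\int\delta_hf(x)k(z,h)\nu(dh)$ be the operator $\cA$ frozen at $z$, and let $p^z_t$ be the density of $a(z)Z_t$. Taking Fourier transforms shows that
\begin{equation}\label{frozen}
  \partial_tp_t^z=\cA^zp_t^z,\qquad p_t^z(x)=t^{-d/\alpha}p_1^z(t^{-1/\alpha}x).
\end{equation}
For $f\in\cU$ and $t>0$ define
\[
  S_tf(x):=\int p_t^z(x-z)f(z)\,dz .
\]

\begin{lemma}\label{param}
  For every $f\in\cU$:

  (i). $S_tf\in\cC_b^\infty$, and $\|\nabla^jS_tf\|_0\le C_jt^{-j/\alpha}\|f\|_0$ for all $j\ge0$;

  (ii). $\|S_tf-f\|_0\to0$ as $t\to0$;

  (iii). $\|(\cA-\partial_t)S_tf\|_0\le Ct^{1/\alpha-1}\|f\|_0$, where $\partial_t$ is the pointwise derivative.
\end{lemma}

\begin{proof}
  By (F4), $p_1^z$ is the average over $\tau$ of the centered Gaussian densities with covariance $\tau a(z)a(z)^\top$. Since $|a|,|a^{-1}|\le\Lambda$, we get
  \[
    \sup_z|\nabla^jp_1^z(w)|\le m_j(w):=C_j\E\left[\tau^{-(d+j)/2}\ee^{-|w|^2/(4\Lambda^2\tau)}\right].
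  \]
  Each $m_j$ is bounded and radially decreasing. As $\frac12<\frac\alpha2$,
  \[
    \int(1+|w|)m_j(w)\,dw\le C_j'\E\left[\tau^{-j/2}(1+\tau^{1/2})\right]<\infty .
  \]
  Together with \eqref{frozen}, this allows us to differentiate $S_tf$ in $x$ and $t$ under the integral sign, and it proves (i).

  For (ii), put $F_w(x):=p_1^x(w)f(x)$. Then $F_w\in\cU$, $\|F_w\|_0\le m_0(w)\|f\|_0$, and
  \[
    S_tf(x)-f(x)=\int\left[F_w(x-t^{1/\alpha}w)-F_w(x)\right]dw .
  \]
  This tends to zero uniformly in $x$, by dominated convergence.

  For (iii), put $M(w,h):=\sup_z|\delta_hp_1^z(w)|$. We bound $M(w,h)$ by $|h|^2\int_{-1}^1m_2(w+sh)\,ds$ when $|h|\le1$, and by $m_0(w+h)+m_0(w-h)+m_0(w)$ otherwise. This gives
  \[
    \iint(1+|w|)M(w,h)\,dw\,\nu(dh)\le C\int(|h|^2\wedge|h|)\,\nu(dh)<\infty .
  \]
  So Fubini's theorem applies, and \eqref{frozen} yields
  \[
    (\cA-\partial_t)S_tf(x)=\iint[k(x,h)-k(z,h)]\,\delta_hp_t^z(x-z)\,f(z)\,\nu(dh)\,dz .
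  \]
  Use \eqref{k}, substitute $x-z=t^{1/\alpha}w$, and replace $h$ by $t^{1/\alpha}h$. The right side is then bounded by $Ct^{1/\alpha-1}\|f\|_0\iint|w|M(w,h)\,dw\,\nu(dh)$.
\end{proof}

\subsection{Well-posedness of the resolvent equation}

\begin{proposition}\label{gen}
  Let $\cG=\cA+\cB$ be admissible, where $\cB:\cU^1\to\cU$ is bounded. Then the closure of $(\cG,\cC_b^\infty)$ generates a positive contraction $C_0$-semigroup on $\cU$, and its resolvent at every $\kappa>0$ is positive. The domain $\cD$ of the closure does not depend on $\cG$, and with the graph norm it embeds continuously into $\cU^1$.
\end{proposition}

From now on, an operator and its closure are denoted by the same letter.

\begin{proof}
  Let $f\in\cU$, $\kappa>0$ and $Q_rf:=\int_r^\infty\ee^{-\kappa t}S_tf\,dt$. By Lemma \ref{param}(i), $Q_rf\in\cC_b^\infty$ for $r>0$. Since $t^{-1/\alpha}$ is integrable at zero, $Q_rf\to Q_0f$ in $\cU^1$ as $r\to0$, and $Q_0:\cU\to\cU^1$ is bounded. Integration by parts in $t$ gives
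  \[
    (\kappa-\cG)Q_rf=\ee^{-\kappa r}S_rf-\int_r^\infty\ee^{-\kappa t}(\cA-\partial_t)S_tf\,dt-\cB Q_rf .
  \]
  By Lemma \ref{param}, the right side converges in $\cU$ as $r\to0$. Its limit is $f-Kf$, where the linear operator $K$ on $\cU$ satisfies
  \[
    \|K\|\le C\int_0^\infty\ee^{-\kappa t}\left[t^{1/\alpha-1}+\|\cB\|(1+t^{-1/\alpha})\right]dt .
  \]
  Fix $\kappa$ so large that $\|K\|<1$. Then $I-K$ is invertible, so $(\kappa-\cG)\cC_b^\infty$ is dense in $\cU$. By Lemma \ref{MP} and (F1), the closure of $\cG$ generates a contraction semigroup. The first inequality of Lemma \ref{MP} passes to the closure. Hence the resolvent at every positive number is positive, and so is the semigroup, by (F2).

  For the fixed $\kappa$ we have also shown that $(\kappa-\cG)^{-1}=Q_0(I-K)^{-1}$, which is bounded from $\cU$ to $\cU^1$. So the graph norm of $\cG$ dominates $\|\cdot\|_1$. The same holds for $\cA$, which is the case $\cB=0$. Since $\cG-\cA$ is bounded from $\cU^1$ to $\cU$, the two graph norms are equivalent on $\cC_b^\infty$. The closures therefore have the same domain.
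\end{proof}

\section{Well-posedness and invariance}\label{Well}

We apply Proposition \ref{gen} first to the evolution equation and then to the cell problem.

\subsection{Well-posedness of the nonlocal PDE}

Put $V^\e:=\e^{1-\alpha}e_\e+g_\e$, and let $\cH_\e$ be the closure in $\cU$ of $(\cL_\e+V^\e,\cC_b^\infty)$. Following \cite{HDS22}, a \emph{mild solution} of \eqref{ue} is a continuous map $u^\e:[0,\infty)\to\cU$ such that
\[
  \int_0^tu^\e(s)\,ds\in D(\cH_\e)\quad\text{and}\quad u^\e(t)=u_0+\cH_\e\int_0^tu^\e(s)\,ds,\qquad t\ge0.
\]

\begin{proposition}\label{mild}
  For every $\e>0$, the closure $\cH_\e$ exists and generates a positive $C_0$-semigroup $\{T_t^\e\}$ on $\cU$. The unique mild solution of \eqref{ue} is $u^\e(t)=T_t^\e u_0$.
\end{proposition}

\begin{proof}
  By Lemma \ref{rem}, Proposition \ref{gen} applies to $\tilde\cL_\e$. The map $f\mapsto f_\e$ is an order preserving isometry of $\cU$ onto itself that preserves $\cC_b^\infty$. So by \eqref{scale}, the closure of $\cL_\e$ generates a positive semigroup. Add the positive multiplication operator $V^\e+\|V^\e\|_0$, using (F2), and then subtract the constant $\|V^\e\|_0$. The last assertion is (F3).
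\end{proof}

\subsection{Invariant measure and correctors}

The semigroup $\{P_t\}$ generated by $\cL$ commutes with integer translations, so it acts on $\cC(\T^d)$. A probability measure on $\T^d$ is invariant for it if and only if it annihilates $\cL v$ for all periodic $v\in\cD$. To see this, differentiate $P_tv$ at $t=0$ for one direction, and use $P_tf-f=\cL\int_0^tP_sf\,ds$ for the other.

\begin{proposition}\label{cell}
  There is a unique invariant probability measure $\mu$ on $\T^d$. For every $f\in\cC(\T^d)$, the Poisson equation
  \begin{equation}\label{Poisson}
    \cL v+f=\mu(f)
  \end{equation}
  has a periodic solution $v\in\cD\subset\cU^1$. It is unique up to an additive constant, and can be chosen real if $f$ is real.
\end{proposition}

\begin{proof}
  Let $\Box:=[-\frac12,\frac12]^d$ and $\cJ v(x):=\int_\Box\delta_hv(x)\,dh$. By \eqref{k}, there is $\rho>0$ such that $k(x,h)|h|^{-d-\alpha}\ge\rho$ for all $x$ and all $h\in\Box\setminus\{0\}$. Then $\cL-\rho\cJ$ is admissible, and Proposition \ref{gen} provides the positive operator
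  \[
    W:=(\rho-\cL+\rho\cJ)^{-1}:\cU\to\cD .
  \]
  It commutes with integer translations, so it preserves periodicity. For periodic $v$ we have $\cJ v=\langle v\rangle-v$, where $\langle v\rangle:=\int_\Box v\,dx$. Thus, for periodic $f\in\cU$ and $v\in\cD$,
  \begin{equation}\label{W}
    v=Wf\quad\Longleftrightarrow\quad\cL v+f=\rho\langle v\rangle .
  \end{equation}
  In particular $W1=1/\rho$. So the positive functional $\mu(f):=\rho\langle Wf\rangle$ is a probability measure on $\T^d$, and $v=Wf$ solves \eqref{Poisson}.

  For periodic $v\in\cD$, \eqref{W} also gives $W(-\cL v)=v-\langle v\rangle$. Hence $\mu(\cL v)=0$, so $\mu$ is invariant, and $\cL v=0$ only if $v$ is constant. Finally, integrating \eqref{Poisson} against any invariant probability measure $\mu'$ gives $\mu'(f)=\mu(f)$.
\end{proof}

\section{Homogenization results}\label{Hom}

By Assumption \ref{center} and Proposition \ref{cell}, the equations
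\[
  \cL\hat b+b=0,\qquad\cL\hat e+e=0
\]
have real periodic solutions with components in $\cD$. Their gradients are continuous and uniquely determined. With $\nabla\hat b$ the Jacobian matrix, the homogenized coefficients are
\begin{gather}
  \bar C:=\int_{\T^d}(I+\nabla\hat b)\,c\,d\mu,\qquad \bar E:=\int_{\T^d}(g+c\cdot\nabla\hat e)\,d\mu,\label{coefs}\\
  \bar\nu(A):=\int_{\T^d}\int\ind_A(\sigma(x,y))\,\nu(dy)\,\mu(dx),\quad A\subset\R^d\setminus\{0\}\text{ Borel}.\label{nubar}
\end{gather}
By the oddness and growth conditions, $\bar\nu$ is a symmetric L\'evy measure. The operator on the right side of \eqref{limit} multiplies the plane wave $\varphi_\xi(x):=\ee^{i\xi\cdot x}$ by
\[
  \psi(\xi):=\bar E+i\xi\cdot\bar C-\mu(q_\xi),\qquad\text{where}\quad q_\xi(x):=\int[1-\cos(\xi\cdot\sigma(x,y))]\,\nu(dy).
\]
Note that $q_\xi\in\cC(\T^d)$.

\begin{example}\label{notstable}
  (i). If $\sigma(x,y)=a(x)y$, then $\bar\nu(rA)=r^{-\alpha}\bar\nu(A)$ for $r>0$, so $\bar L$ is $\alpha$-stable.

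  (ii). Let $d=1$, $b=c=e=g=0$ and $\sigma(x,y)=y+\arctan y$. All the assumptions of \cite{HDS22} hold. But $\alpha r^\alpha\bar\nu((r,\infty))$ tends to $2^\alpha$ as $r\to0$ and to $1$ as $r\to\infty$, so $\bar L$ is not stable.
\end{example}

\subsection{Homogenization of plane waves}

Put $\gamma:=\min\{\alpha-1,\theta\}>0$.

\begin{proposition}\label{wave}
  For every $\xi\in\R^d$ and $0<\e\le1$ there is $w^\e\in D(\cH_\e)$, real if $\xi=0$, such that
  \[
    \|w^\e-\varphi_\xi\|_0\le C(\xi)\,\e,\qquad\|\cH_\e w^\e-\psi(\xi)w^\e\|_0\le C(\xi)\,\e^\gamma .
  \]
\end{proposition}

\begin{proof}
  Write $\varphi=\varphi_\xi$ and allow constants to depend on $\xi$. By the definition of $\cH_\e$,
  \begin{equation}\label{Hphi}
    \cH_\e\varphi=\varphi\,[\e^{1-\alpha}F+G]_\e,\qquad F:=e+i\xi\cdot b,\quad G:=g+i\xi\cdot c-q_\xi .
  \end{equation}
  For $v\in\cC_b^\infty$, the product rule reads
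  \[
    \cH_\e(\varphi v_\e)=\varphi\,\cL_\e v_\e+v_\e\,\cH_\e\varphi+\varphi\,[\Gamma_\e v]_\e,
  \]
  where
  \[
    \Gamma_\e v(z):=\int\left(\ee^{i\xi\cdot\sigma(z,y)}-1\right)\left[v\left(z+\e^{-1}\sigma(z,y)\right)-v(z)\right]\nu(dy).
  \]
  Since $1<\alpha<2$, the growth condition gives
  \[
    \|\Gamma_\e v\|_0\le C\|v\|_1\int|y|\left(1\wedge\frac{|y|}\e\right)\nu(dy)\le C\e^{1-\alpha}\|v\|_1 .
  \]
  Put $\cN_\e v:=\e^{-\alpha}\cR_\e v+(\e^{1-\alpha}F+G)v+\Gamma_\e v$. By \eqref{scale}, \eqref{Hphi}, Lemma \ref{rem} and $\theta<2-\alpha$,
  \begin{equation}\label{product}
    \cH_\e(\e\varphi v_\e)=\varphi\left[\e^{1-\alpha}\cL v+c\cdot\nabla v+\e\,\cN_\e v\right]_\e,\qquad\|\e\,\cN_\e v\|_0\le C\e^\theta\|v\|_1 .
  \end{equation}
  By Proposition \ref{gen}, the right side of this identity is continuous in $v$ for the graph norm of $\cL$. As $\cH_\e$ is closed, for every $v\in\cD$ the function $\varphi v_\e$ lies in $D(\cH_\e)$ and \eqref{product} holds.

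  We now choose the correctors. The function $\chi:=\hat e+i\xi\cdot\hat b$ satisfies $\cL\chi+F=0$, and $\mu(G+c\cdot\nabla\chi)=\psi(\xi)$ by \eqref{coefs}. So Proposition \ref{cell} gives a periodic $\eta\in\cD$, real if $\xi=0$, with
  \[
    \cL\eta+G+c\cdot\nabla\chi=\psi(\xi).
  \]
  Take $v:=\chi+\e^{\alpha-1}\eta$ and $w^\e:=\varphi+\e\varphi v_\e$. Adding \eqref{Hphi} and \eqref{product}, we obtain
  \[
    \cH_\e w^\e=\psi(\xi)\varphi+\varphi\left[\e^{\alpha-1}c\cdot\nabla\eta+\e\,\cN_\e v\right]_\e .
  \]
  Since $\|v\|_1\le\|\chi\|_1+\|\eta\|_1$, both estimates follow.
\end{proof}

\subsection{Homogenization of the nonlocal PDE}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
  Existence and uniqueness of $u^\e(t)=T^\e_tu_0$ were shown in Proposition \ref{mild}.

  First we bound $T_t^\e$ uniformly in $\e$. Let $w^\e$ be the function of Proposition \ref{wave} for $\xi=0$, and put $\omega:=\bar E+1$. There is $\e_0\in(0,1]$ such that for $\e\le\e_0$,
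  \[
    \tfrac12\le w^\e\le\tfrac32,\qquad\cH_\e w^\e\le\bar Ew^\e+\tfrac12\le\omega w^\e .
  \]
  By positivity, $\frac d{dt}(\ee^{-\omega t}T_t^\e w^\e)=\ee^{-\omega t}T_t^\e(\cH_\e-\omega)w^\e\le0$. Using positivity again,
  \begin{equation}\label{bound}
    \|T_t^\e\|=\|T_t^\e1\|_0\le2\|T_t^\e w^\e\|_0\le3\ee^{\omega t},\qquad t\ge0,\ \e\le\e_0 .
  \end{equation}

  Next let $\xi$ be arbitrary, with corresponding function $w^\e$. Duhamel's formula reads
  \[
    T_t^\e w^\e-\ee^{t\psi(\xi)}w^\e=\int_0^t\ee^{(t-s)\psi(\xi)}\,T_s^\e\left(\cH_\e-\psi(\xi)\right)w^\e\,ds .
  \]
  With \eqref{bound} and Proposition \ref{wave}, it gives
  \begin{equation}\label{rate}
    \sup_{0\le t\le t_0}\left\|T_t^\e\varphi_\xi-\ee^{t\psi(\xi)}\varphi_\xi\right\|_0\le C(\xi,t_0)\,\e^\gamma,\qquad\e\le\e_0 .
  \end{equation}
  Put $\bar T_tf(x):=\E[f(x+\bar Ct+\bar L_t)]\ee^{\bar Et}$. Then $\|\bar T_t\|\le\ee^{\omega t}$, and $\bar T_t\varphi_\xi=\ee^{t\psi(\xi)}\varphi_\xi$ by the L\'evy--Khintchine formula. So for every trigonometric polynomial $f$, \eqref{bound} and \eqref{rate} imply
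  \[
    \limsup_{\e\to0}\sup_{0\le t\le t_0}\|T_t^\e u_0-\bar T_tu_0\|_0\le4\ee^{|\omega|t_0}\|u_0-f\|_0 .
  \]
  Trigonometric polynomials are dense in $\cC(\T^d)$, and \eqref{conv} follows.

  Finally we check the limit equation. By \eqref{u}, $u$ is continuous and $u(0)=u_0$. The function $u(t,\cdot)$ is periodic, with Fourier series
  \[
    \sum_{\xi\in2\pi\Z^d}\langle u_0\varphi_{-\xi}\rangle\,\ee^{t\psi(\xi)}\varphi_\xi ,
  \]
  and each term solves \eqref{limit}. Replacing $\sigma(x,y)$ by $a(x)y$ in $q_\xi(x)$ gives a positive constant times $|a(x)^\top\xi|^\alpha$. By \eqref{int}, the error is at most $C|\xi|^{\alpha/(1+\lambda)}$. Hence $\re\psi(\xi)\le C-|\xi|^\alpha/C$ and $|\psi(\xi)|\le C(1+|\xi|^\alpha)$. For $t>0$ the series therefore converges with all its derivatives, uniformly in $x$ and locally uniformly in $t$. So $u$ is a smooth solution of \eqref{limit}.
\end{proof}

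\begin{remark}
  When $u_0$ is a trigonometric polynomial, \eqref{rate} gives the rate $O(\e^\gamma)$ in \eqref{conv}. Since $\xi$ is arbitrary in \eqref{rate}, the convergence \eqref{conv} also holds for every uniformly almost periodic $u_0$.
\end{remark}

\appendix

\section{Agreement with the probabilistic formulation}\label{app}

Nothing above depends on this appendix. Its purpose is to check that our objects are the ones in \cite{HDS22}, where they are defined through SDEs and H\"older spaces.

\medskip
\noindent\textbf{The solution and the invariant measure.} Let $X$ be any solution, started at $x$, of
\[
  dX_t=(\e^{1-\alpha}b_\e+c_\e)(X_t)\,dt+\sigma(X_{t-}/\e,dZ_t),
\]
and put $\Phi_t(f):=\E[f(X_t)\exp\int_0^tV^\e(X_s)\,ds]$. It\^o's formula gives
\[
  \Phi_t(f)=f(x)+\int_0^t\Phi_s(\cH_\e f)\,ds
\]
for $f\in\cC_b^\infty$, and by closure for $f\in D(\cH_\e)$. Hence $\int_0^\infty\ee^{-\kappa t}\Phi_t((\kappa-\cH_\e)f)\,dt=f(x)$ for all large $\kappa$. So for every $f\in\cU$, the continuous functions $t\mapsto\Phi_t(f)$ and $t\mapsto T^\e_tf(x)$ have the same Laplace transform, and they coincide. Thus $u^\e$ is given by the Feynman--Kac formula of \cite{HDS22}.

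The same argument, with $\cL$ in place of $\cH_\e$, shows that $\{P_t\}$ is the transition semigroup of $d\tilde X_t=b(\tilde X_t)\,dt+a(\tilde X_{t-})\,dZ_t$. So $\mu$ is the invariant law of $\tilde X$ on $\T^d$. In particular, the centering condition and $\bar\nu$ are those of \cite{HDS22}.

\medskip
\noindent\textbf{The correctors.} Let $f$ belong to the H\"older space $\cC_b^s$ with $s>\alpha$, and fix $s'\in(\alpha,s\wedge2)$. The mollifications of $f$ converge to $f$ in $\cC_b^{s'}$. Moreover $|\delta_hv|\le C\|v\|_{\cC_b^{s'}}(1\wedge|h|^{s'})$ for every $v\in\cC_b^{s'}$. So $f$ lies in the domains of $\cL$ and $\cH_\e$, and these closures act on it by the pointwise formulas. The correctors of \cite{HDS22} are periodic functions in such a H\"older space. By Proposition \ref{cell} they differ from $\hat b$ and $\hat e$ by constants, and so give the same $\bar C$ and $\bar E$.

\medskip
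\noindent\textbf{Mild solutions on a torus.} In \cite{HDS22}, (F3) is applied in a space of continuous periodic functions. This is possible when $u_0$ and the coefficients of \eqref{ue} have a common period $m\e$, with $m$ a positive integer. The operators $S_t$, $\cA$ and $\tilde\cL_\e-\cA$ preserve $m\Z^d$-periodicity, so the proofs of Propositions \ref{gen} and \ref{mild} apply unchanged in the corresponding closed subspaces of $\cU$. The problem on the torus therefore has a unique mild solution. It is also a mild solution in $\cU$, and hence equals $u^\e$.

\end{document}
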